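# Optimal range of coupling for the Smale–Williams attractor of two non-autonomous amplitude equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuptsov, Kuznetsov and Sataev [arXiv:0804.3677] verified numerically, at one set of parameters, that two alternately excited amplitude equations have a uniformly hyperbolic attractor. We prove this analytically for every modulation amplitude $A$, all large periods $T$, and all couplings $e^{-(1-\delta)AT/\pi}\le\epsilon\le cT^{-3/8}$. Neither the rate $A/\pi$ nor the exponent $3/8$ can be improved. The range extends beyond the domain $\epsilon^2T\ll1$, where the phase follows the Bernoulli map. For $\epsilon^2T$ of order one we also find the limit of the positive Lyapunov exponent in closed form.

## 1. Introduction

Uniformly hyperbolic attractors are structurally stable and have a complete statistical theory [1,2]. They are, however, hard to establish in equations of physical origin, and harder still to follow over a large domain of parameters.

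Kuznetsov [3] proposed two van der Pol oscillators that are excited in turn and double their phase in each cycle. Cone conditions for this system were checked numerically in [4], and Wilczak [5] gave a computer-assisted proof of hyperbolicity at one parameter point. Destruction of the attractor through saddle-node bifurcations was studied numerically in [6]. The corresponding amplitude equations were introduced by Kuptsov, Kuznetsov and Sataev [7]. They found an absorbing torus and tested the cone conditions numerically at $A=3$, $T=5$, $\epsilon=0.05$. General sufficient conditions for a solenoid were given by Shilnikov and Turaev [8] and by Glyzin, Kolesov and Rozov [9].

The explanation of hyperbolicity in [3,7] assumes that an oscillator keeps its phase while it is excited. For slow modulation this requires $\epsilon^2T\ll1$. At stronger coupling the phase drifts, and the circle map becomes strongly contracting on part of the circle.

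This paper determines, for large $T$, how far the attractor of the amplitude equations extends in both directions of $\epsilon$. It survives even when $\epsilon^2T$ is of order $T^{1/4}$. The reason is that the leading part of the drift preserves the singular metric $d\phi/|\sin\phi|$, while the next correction and the phase doubling both expand it.

## 2. Amplitude equations and the map for the phase

The system of [7] is
$$
\dot a=Aa\cos(2\pi t/T)-|a|^2a-i\epsilon b,\qquad
\dot b=-Ab\cos(2\pi t/T)-|b|^2b-i\epsilon a^2. \tag{1}
$$
Put $\tau=\sqrt{T/2\pi A}$, $L=A\tau$, $t=-T/4+\tau s$, $a=-u/\sqrt\tau$ and $b=-iv/\sqrt\tau$. Then
$$
u'=(m-|u|^2)u+\alpha v,\qquad v'=-(m+|v|^2)v+\beta u^2, \tag{2}
$$
where
$$
m=L\sin(s/L),\qquad \alpha=\epsilon\tau,\qquad\beta=\epsilon\sqrt\tau,\qquad \eta:=\alpha\beta=\epsilon^2\tau^{3/2}.
$$
The half-period is $H=\pi L$. We have $|m'|\le1$ and $\int_0^Hm\,ds=AT/\pi$. We call $[0,H]$ the $u$-stage and $[-H,0]$ the $v$-stage. System (2) commutes with complex conjugation. Bounded $\eta$ corresponds to $\epsilon=O(T^{-3/8})$.

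The following heuristic picture motivates the proofs. During the $u$-stage, $|u|^2\approx m$ and $v\approx\beta u^2/m$. So $\phi=\arg u$ obeys $\phi'\approx\eta m^{-1/2}\sin\phi$, and $\tan(\phi/2)$ is multiplied by $e^\kappa$, where
$$
\kappa=\eta\int_0^Hm^{-1/2}ds=\frac{\mathrm B(\frac14,\frac12)}{2\pi}\,\frac{\epsilon^2T}{\sqrt A}=\mathrm B(\tfrac14,\tfrac12)\sqrt A\,\alpha^2 .
$$
Doubling followed by this drift gives a circle map $f_\kappa$. In the coordinate $x=\cot(\phi/2)$ it is the generalized Boole map
$$
x\mapsto\lambda(x-1/x),\qquad\lambda=e^{-\kappa}/2. \tag{3}
$$

The invariant density and the exponent of (3) are known [10]. In the metric $dx/(x^2+\lambda/(1-\lambda))$ its derivative is
$$
\frac{x^2+1}{\lambda x^2+1-\lambda}\ge\frac1{1-\lambda}>1. \tag{4}
$$
Thus $f_\kappa$ is expanding for every $\kappa\ge0$. The reciprocals of (4) at the two preimages $x$ and $-1/x$ sum to one, so the normalized metric is an invariant measure. The mean of the logarithm of (4) is $\ln(1+2\sqrt{\lambda(1-\lambda)})$.

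## 3. Poincaré map, absorbing domain and range of hyperbolicity

Fix $A>0$ and $0<\delta<1$. Define $t_0\in(0,T/4)$ by $\sin(2\pi t_0/T)=1-\delta/2$, and let $s_*$ be the corresponding value of $s$. Let $\mathbf T$ be the Poincaré map of (1) from $t_0$ to $t_0+T$. Consider the solid torus
$$
U=\Big\{\tfrac12\le\frac{|a|^2}{A\cos(2\pi t_0/T)}\le\tfrac32,\quad|b|\le2\epsilon\Big\}.
$$
By the solenoid map we mean the shift on two-sided sequences with $\vartheta_{n+1}=2\vartheta_n \bmod 2\pi$. It has exactly one fixed point and one orbit of least period two.

**Theorem 1.** *There are $c,T_0>0$ such that, if $T\ge T_0$ and*
$$
e^{-(1-\delta)AT/\pi}\le\epsilon\le cT^{-3/8}, \tag{5}
$$
*then $\mathbf T(U)\subset\operatorname{Int}U$. The attractor $\bigcap_n\mathbf T^n(U)$ is uniformly hyperbolic with one unstable direction, and on it $\mathbf T$ is conjugate to the solenoid map.*

**Theorem 2.** *There are $c_1,C_1>0$ such that the following hold for all large $T$.*

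*(a) If $\epsilon\le c_1T^{-1}e^{-AT/\pi}$, then $\mathbf T$ has no point of least period two in $\mathbb R^4$.*

*(b) For some $\epsilon\in[c_1T^{-3/8},C_1T^{-3/8}]$, the map $\mathbf T$ has at least two fixed points in $U$.*

In both cases the conclusion of Theorem 1 fails, so both exponents in (5) are optimal.

**Theorem 3.** *Let $T\to\infty$ within (5), with $\kappa\to\kappa_0<\infty$. Then the positive Lyapunov exponent of $\mathbf T$ for the Sinai–Ruelle–Bowen (SRB) measure of the attractor satisfies*
$$
\Lambda_1\to\ln\Big(1+\sqrt{2e^{-\kappa_0}-e^{-2\kappa_0}}\Big).
$$

The value $\ln2$ observed in [7] corresponds to $\kappa_0=0$.

## 4. Sufficient condition for hyperbolicity and estimates for graphs

We write $\|\cdot\|_j$ for the $C^j$ norm in the phase variables. "Interpolation" refers to the Landau–Kolmogorov inequality $\|g\|_j\le C\|g\|_0^{1-j/k}\|g\|_k^{j/k}$.

The first lemma is a quantitative form of the conditions in [8,9].

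**Lemma 1.** *Let $B$ be large. Let $(\theta,X)\mapsto(F,G)$ be a smooth embedding of $\mathbb S^1\times\{|X|\le1/B\}$ with first and second derivatives bounded by $B$ and with $|G|\le B^{-41}$. Suppose $f=F(\cdot,0)$ has degree two and*
$$
\varrho(f)f'\ge(1+1/B)\varrho
$$
*for a weight with $1/B\le\varrho\le B$ and $|\varrho'|\le B$. Then the maximal invariant set is a uniformly hyperbolic attractor with one unstable direction, and the dynamics on it is conjugate to the solenoid map.*

*Proof.* Taylor's formula with step $B^{-21}$ gives $|DG|\le CB^{-20}$ on the invariant torus $|X|\le B^{-40}$. Take the normalized integral of $\varrho$ as the angle and replace $X$ by $B^5X$. On that torus we then have
$$
F_\theta\ge1+\tfrac1{2B},\qquad|F_X|\le\tfrac1{4B},\qquad|G_\theta|+|G_X|\le\tfrac12 .
$$
The cone $|dX|\le|d\theta|$ is therefore strictly invariant and expanded. The complementary cone has the same properties for the inverse map. The cone criterion [1, Cor. 6.4.8] gives hyperbolicity.

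For a full orbit $(\theta_n,X_n)$ put
$$
\vartheta_n=\theta_n+\sum_{k\ge0}2^{-k-1}(F-2\theta)(\theta_{n+k},X_{n+k}).
$$
This is a continuous semiconjugacy to the solenoid map. The preimages of $(\vartheta_n)$ correspond to bounded solutions of
$$
F(\vartheta_n+\xi_n,X_n)=2\vartheta_n+\xi_{n+1},\qquad X_{n+1}=G(\vartheta_n+\xi_n,X_n).
$$
Solving the first equation for $\xi_n$ turns this into a fixed point problem for a contraction in the supremum norm. So the semiconjugacy is bijective. ∎

The second lemma is a graph transform estimate in the style of Fenichel [11], with time-dependent rates. Consider
$$
\theta'=f(s,\theta,y),\qquad y_i'=g_i(s,\theta,y_1,\dots,y_i)+\hat g_i(s,\theta,y),\qquad i=1,\dots,d,
$$
where each $y_i$ is a vector.

**Lemma 2.** *Let solutions start on graphs $y=Y_0(\theta,\mathbf p)$, $\theta\in\mathbb R$, with a parameter $\mathbf p$ and $\|Y_0\|_5\le K$. Suppose that along them, for every $i$, the symmetric part of $\partial_{y_i}g_i$ is at most $-\lambda_i(s)<0$, and*
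$$
\|g_i\|_5\le K\lambda_i,\qquad\|f\|_5+\|\hat g_i\|_5\le\delta_1\lambda_i+b_0(s),\qquad\int b_0\,ds\le\delta_1,
$$
*with $b_0\ge0$. If $\delta_1$ is small in terms of $K$ and $d$, the solutions fill graphs $y=Y(s,\theta,\mathbf p)$ with*
$$
\|Y\|_5\le C,\qquad|\partial_{\mathbf p}Y|\le C\exp\Big(-\tfrac12\int^s\min_i\lambda_i\Big),\qquad C=C(K,d).
$$

*Proof.* Use the norm $|Z|=\max_i\mu^i|Z_i|$, with $\mu>0$ so small that the off-diagonal derivatives of $g_i$ contribute at most $\lambda_i|Z|/4$. Along a solution, $Z=\partial_\theta Y$ obeys
$$
Z'=\partial_\theta(g+\hat g)+\partial_y(g+\hat g)Z-(f_\theta+f_yZ)Z.
$$
If block $i$ realizes the norm, then
$$
|Z|'\le-\tfrac34\lambda_i|Z|+K\lambda_i+C(\delta_1\lambda_i+b_0)(1+|Z|)^2 .
$$
So $Z$ stays bounded, and the graph property persists. By induction, the tensor $Z$ of derivatives of each order up to five satisfies
$$
|Z|'\le(-\lambda_i/2+Cb_0)|Z|+C(\lambda_i+b_0),
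$$
and is bounded too. For $Z=\partial_{\mathbf p}Y$ the last term is absent. ∎

## 5. Stages of excitation and the drift of the phase

We work along sequences with $T\to\infty$ and $\eta$ bounded. A large number $S$ is chosen first, and $o(1)$ refers to $T\to\infty$ with $S$ fixed. Constants, including those in $\asymp$ and $\lesssim$, do not depend on $T$. They do not depend on $S$ unless they carry the subscript $S$. A quantity is *small* if it can be made arbitrarily small by taking first $S$ and then $T$ large.

### 5.1. One stage

Measure time from the start of a stage and put $n=|m|$. The active variable $z$ and the passive variable $w$ obey
$$
z'=(n-|z|^2)z+e_1w^j,\qquad w'=-(n+|w|^2)w+e_2z^l .
$$
Here $(z,w,e_1,e_2,j,l)$ is $(u,v,\alpha,\beta,1,2)$ or $(v,u,\beta,\alpha,2,1)$.

On $[s_0,H-S]$ with $s_0\ge S$ we have $n\ge S/2$. Put $\gamma=\delta/4$ and define scales by
$$
\zeta'=(n-\zeta^2)\zeta,\qquad(n+q^2)q=J:=e_2\zeta^l,\qquad\omega'=-(1-\gamma)n\omega,\qquad W=q+\omega,
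$$
with $0<\zeta(s_0)^2\le n(s_0)+1$ and $0\le\omega(s_0)\le1$. Let $w_*$ solve $w_*'=-(n+w_*^2)w_*+J$ with $w_*(s_0)=q(s_0)$. Let $s_1$ be the first time at which $\zeta^2\ge n/4$. This inequality persists afterwards.

Introduce coordinates $(\theta,x,y)$ and a convex tube by
$$
z=\zeta e^{x+i\theta},\qquad\hat w=we^{-il\theta}=Wy,
$$
$$
\mathcal K=\{|x|\le1,\ \ |\hat w|\le10W,\ \ \operatorname{Re}\hat w\ge10^{-4}q-\omega\}.
$$

**Lemma 3.** *Let $b_*=e_1\omega(s_0)^j/\zeta(s_0)$ be small. Solutions starting in $\mathcal K$ with $|x|\le1/2$ stay in $\mathcal K$ until $H-S$. They satisfy the hypotheses of Lemma 2 with rates $c\zeta^2$ and $c(n+W^2)$. With $b=e_1q^j/\zeta$,*
$$
\|\theta'\|_5\lesssim b+b_*e^{-\frac12\int_{s_0}^sn},\qquad b\lesssim\frac{\eta}{\sqrt n},\qquad\int_{s_0}^{s_1}b\,ds\lesssim\frac\eta S. \tag{6}
$$
*In the $v$-stage, $b\le\eta\min(J/n^2,J^{-1/3})$. For $s\ge s_1$, with $\mathcal E=\exp(-c\int_{s_1}^sn)$,*
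$$
|x|+\frac{|\hat w-w_*|}W\lesssim\eta n^{-3/2}+\mathcal E,\qquad
\Big|\frac{\zeta^2}n-1\Big|+\Big|\frac{w_*}q-1\Big|\lesssim\frac1n+\mathcal E. \tag{7}
$$

*Proof.* We have $\zeta^2\le n+1$, and hence $-3\le q'/q\le3n$. The equations are
$$
x'+i\theta'=\zeta^2(1-e^{2x})+\frac{e_1W^j}\zeta y^je^{-x+i\theta},\qquad
\hat w'=-(n+|\hat w|^2+il\theta')\hat w+Je^{lx}.
$$

In the $u$-stage $b\le\eta\zeta/n$. In the $v$-stage $b=\eta q/(n+q^2)$. This gives the pointwise bounds on $b$. Before $s_1$, both $\zeta/\sqrt n$ and $J$ grow at logarithmic rate at least $n/2$. Using them as integration variables, in the two stages respectively, gives the integral bound. The quantity $e_1\omega^j/\zeta$ decays at rate at least $n/2$. This proves (6) while the solution is in $\mathcal K$, and shows that $|x|<1$.

On $|\hat w|=10W$ we have
$$
|\hat w|'\le-10n\omega-2J<10W'.
$$
Inside $\mathcal K$ we have $(n+|\hat w|^2)q\le400J$. So on the remaining face
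$$
(\operatorname{Re}\hat w-10^{-4}q+\omega)'\ge(e^{-2}-0.05)J+\gamma n\omega-20|\theta'|W>0 .
$$
Thus the solution stays in $\mathcal K$.

In $\mathcal K$ we have $n+|\hat w|^2\asymp n+W^2$ and $J/W\le n+q^2$. Also $-(1-\gamma)n\le W'/W\le3n$. Lemma 2 therefore applies, with the terms containing $e_1$ as perturbations. By (6), these terms have small integral before $s_1$ and are small relative to $n$ afterwards.

Monotonicity of $w\mapsto|w|^2w$ gives
$$
|\hat w-w_*|'\le-(n+|\hat w|^2/2)|\hat w-w_*|+CJ|x|+C|\theta'|W .
$$
After $s_1$, this inequality divided by $W$, and the scalar equations for $x$, $\zeta^2/n$ and $w_*/q$, all relax at rates at least $cn$. Scalar comparison gives (7). ∎

### 5.2. Transfer of the excitation

Place $s=0$ at the start of a stage and put $Z=z/e_1$. Suppose $\eta\to0$ and $e_1\to e_\infty<\infty$. Then on $[-S,S]$ the equations converge, with all derivatives on bounded sets, to
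$$
w'=-(s+|w|^2)w,\qquad Z'=(s-e_\infty^2|Z|^2)Z+w^j. \tag{8}
$$
The phase of $w$ is constant, and $|w|^{-2}$ obeys a linear equation. If $|w(-S)|^2\ge S/8$, solving it gives
$$
|w|\asymp1\ \text{ on }[-1,1],\qquad|w(S)|\le Ce^{-S^2/2}.
$$
If $Z$ starts in phase with $w^j$, it remains so. Scalar comparison then gives $|Z(S)|\ge c$ and $e_\infty^2|Z(S)|^2\le S+C$.

### 5.3. Sign of the second harmonic

In the rest of this section $\alpha\to\infty$, and $s$ is again the time of (2). Put $s_B=-H+\ln T$. The next lemma is the main step of the proof.

**Lemma 4.** *There is a conjugation-symmetric closed curve $\Gamma_s$, carried by the flow, which is a graph over $\phi=\arg u$ for $s_B\le s\le H-S$. It does not depend on $S$ and depends continuously on $\epsilon$. On it,*
$$
\phi'=\nu(s)\big[(1+\chi_0(s))\sin\phi+\chi(s)\sin\phi\cos\phi+\sigma(s)y_3(s,\phi)\big]. \tag{9}
$$
*Here $\nu,\sigma>0$, $\sigma$ is small, $|\chi_0|\lesssim\sigma$ and $-\chi\asymp\sigma$. The function $y_3$ is odd, bounded in $C^5$ and small in $C^3$. The phase map $\Phi$ of (9) from $s_B$ to $H-S$ satisfies*
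$$
|\sin\Phi(\phi)|\le\Phi'(\phi)\,|\sin\phi|. \tag{10}
$$

*Proof.* Put $u=re^{i\phi}$, $V=\alpha v=(P+ir\Omega)e^{i\phi}$ and $k=\alpha^{-2}$. Then $\phi'=\Omega$ and
$$
\begin{aligned}
r'&=(m-r^2)r+P,\\
P'&=-(m+k|V|^2)P+\eta r^2\cos\phi+r\Omega^2,\\
\Omega'&=\eta r\sin\phi-\mathcal D\Omega,\qquad\mathcal D=2m+k|V|^2-r^2+2P/r .
\end{aligned}\tag{11}
$$

*Step 1: reference functions.* Let $P_0=\alpha\rho$, where
$$
\rho'=-(m+\rho^2)\rho,\qquad r_0'=(m-r_0^2)r_0+P_0,
$$
with $\rho^2=|m|$ and $r_0'=0$ at $s_B$, and $\rho,r_0>0$. Write
$$
d=m+\rho^2,\quad p=P_0/r_0,\quad h=r_0'/r_0=m-r_0^2+p,\quad\langle m\rangle=\sqrt{1+m^2},\quad N=\langle m\rangle+r_0^2 .
$$
Then
$$
d'=m'-2\rho^2d,\qquad h'=m'-pd-(2r_0^2+p)h. \tag{12}
$$

Define the first-order responses by
$$
P_1'=\eta r_0^2-(m+3\rho^2)P_1,\qquad r_1'=P_1-(3r_0^2-m)r_1,\qquad\nu'=\eta r_0-\mathcal D_0\nu,
$$
where $\mathcal D_0=\rho^2+r_0^2+2h$. The rates $\lambda_1=\eta r_0^2/P_1$, $\lambda_2=P_1/r_1$ and $\lambda_3=\eta r_0/\nu$ obey
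$$
\begin{aligned}
\lambda_1'/\lambda_1&=m+3\rho^2+2h-\lambda_1,\\
\lambda_2'/\lambda_2&=3r_0^2-2m-3\rho^2+\lambda_1-\lambda_2,\\
\lambda_3'/\lambda_3&=r_0^2+\rho^2+3h-\lambda_3 .
\end{aligned}\tag{13}
$$
We start them at $2|m|$, $3r_0^2-m$ and $r_0^2+\rho^2$, respectively. The second harmonic will be driven by
$$
E=\lambda_3+2r_0^2+2p-2\lambda_2-\frac{2\rho^2\lambda_2}p-\frac{\lambda_1\lambda_2}{\lambda_3}.
$$
In Steps 2 and 3 we prove
$$
\lambda_1\asymp\langle m\rangle,\qquad\lambda_2\asymp\lambda_3\asymp N,\qquad p\lesssim N,\qquad\frac{\rho^2\lambda_2}p\lesssim\langle m\rangle,\qquad-E\asymp N. \tag{14}
$$

*Step 2: the interval $[s_B,S]$.* By (12), $d=O(1/|m|)$ for $s\le-S$. On $[-S,S]$, $\rho^2$ converges to $e^{-s^2}/(2\int_{-\infty}^se^{-t^2}dt)$, and the limit of $d$ is positive. Hence $P_0\to\infty$ uniformly on $[s_B,S]$.

The positive root of $\bar r^3-m\bar r=P_0$ has logarithmic derivative $O_S(1)$. It attracts $r_0$ at a rate comparable to $|m|+\bar r^2\gtrsim P_0^{2/3}$. So $N\to\infty$ uniformly, $r_0/\bar r=1+O_S(1/N)$ and $h=O_S(1)$. The second equation in (12) now gives
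$$
h=-\frac{pd}{2r_0^2+p}+o(1).
$$
On $[-S,S]$ this equals $-d/3+o(1)$.

It follows that $m+3\rho^2+2h$ equals $2|m|+O(1)$ for $s\le-S$. On $[-S,S]$ it equals $2\rho^2+d/3+o(1)$, which is comparable to $\langle m\rangle$ and exceeds $m/3$. Solving the linear equation for $1/\lambda_1$ gives $\lambda_1\asymp\langle m\rangle$, with $\lambda_1=2|m|+O(1)$ for $s\le-S$, and
$$
\lambda_1(S)\ge(1/3-\delta_0)\,m(S),\qquad\delta_0:=10^{-3}.
$$

The other two equations in (13) relax at rates tending to infinity. They give
$$
\lambda_2=3r_0^2-m+O_S(1),\qquad\lambda_3=r_0^2+\rho^2+O_S(1).
$$
Since $p=r_0^2-m+O_S(1)$, we have $1-o(1)\le\lambda_2/p\le C$. Therefore $E\le-(r_0^2+\rho^2)+o(N)$, and (14) holds on this interval.

*Step 3: the interval $[S,H-S]$.* This interval contains the passage from forced to self-sustained motion of $u$. That passage is not adiabatic, so we use barriers. Here $m\ge S/2$ and $\rho^2\le Ce^{-S^2}$. The following bounds hold at $s=S$, and we check in order that they persist:
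$$
\begin{gathered}
-(\tfrac13+\delta_0)m\le h\le\delta_0m,\qquad\lambda_1\ge(\tfrac13-3\delta_0)m,\\
\lambda_2\ge(3-12\delta_0)r_0^2-\tfrac53m,\qquad\tfrac12r_0^2\le\lambda_3\le(1+3\delta_0)r_0^2 .
\end{gathered}
$$

- On the upper barrier for $h$, we have $r_0^2\ge(1-\delta_0)m$, so $h'\le1-\delta_0m^2$. On the lower barrier, $2r_0^2+p\ge3p+2m$, so $h'\ge\frac23m^2-1$. Both barriers move with speed less than one. In particular $p\le r_0^2-(1-\delta_0)m$, and $N\asymp r_0^2$.
- On the barrier for $\lambda_1$, we have $(\ln(\lambda_1/m))'\ge\delta_0m-1/m>0$.
- On the barrier for $\lambda_2$, we have $\lambda_2'/\lambda_2\ge8\delta_0r_0^2$. The logarithmic derivative of that barrier is at most $5\delta_0r_0^2$.
- Finally, $(\ln(\lambda_3/r_0^2))'=r_0^2+\rho^2+h-\lambda_3$, and $0.6\,r_0^2\le r_0^2+\rho^2+h\le(1+2\delta_0)r_0^2$.

The same equations give $\lambda_1\le Cm$ and $\lambda_2\le Cr_0^2$. Next, $\rho^2\lambda_2/p\asymp kP_0r_0^3$. The latter has logarithmic derivative $3h-d<0$, so it stays bounded.

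Put $\mu=m/r_0^2\in[0,1+2\delta_0]$. The barriers give
$$
\frac E{r_0^2}\le3+2(1-\mu)-\Big(2+\frac\mu3\Big)\Big(3-\frac{5\mu}3\Big)+40\delta_0
=-1+\frac\mu3+\frac{5\mu^2}9+40\delta_0<-\frac1{20}.
$$
This completes the proof of (14).

For $s\ge\sqrt L/2$, the functions $P_0$, $p$ and $\rho$ are $O(e^{-cL})$. Equations (12) and (13) then give
$$
r_0^2,\ \lambda_1,\ \lambda_3=m\,(1+O(m^{-2}))\qquad(s\ge\sqrt L). \tag{15}
$$

*Step 4: sizes of the corrections.* Put $\xi=r_1/r_0$ and $\sigma=\eta r_0/(\langle m\rangle N)$. By (14),
$$
\xi\asymp\sigma\le C\eta S^{-3/2}+o(1),\qquad\nu\asymp\langle m\rangle\sigma\lesssim\eta\langle m\rangle^{-1/2},\qquad kP_0P_1=\frac{\rho^2\lambda_2}p\,\xi\lesssim\langle m\rangle\sigma .
$$
Also $\sigma'/\sigma=h(\langle m\rangle-r_0^2)/N+O(1)$. The bounds on $h$ therefore give $\lambda_3+\sigma'/\sigma\asymp N$.

We have $r_0^3\lesssim P_0+m_+^{3/2}$, $P_0\lesssim\alpha\langle m\rangle^{1/2}$ and $k\eta=\tau^{-1/2}$. Hence
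$$
kP_1^2=o(1),\qquad\frac{kP_1^2}{N\sigma}\asymp\frac{k\eta r_0^3}{\langle m\rangle}\lesssim\beta+\sqrt{m_+/\tau}\lesssim1 .
$$
The last ratio is $o(1)$ for $s\le\sqrt L$. Together with (15), this gives on the whole interval
$$
kP_1^2\,(1-\lambda_1^2/\lambda_3^2)=o(N\sigma). \tag{16}
$$

Define
$$
\chi'=-\lambda_3\chi+\xi E,\quad\chi(s_B)=-\sigma(s_B);\qquad\chi_0'=-\lambda_3\chi_0-kP_1^2,\quad\chi_0(s_B)=0 .
$$
The equation for $\chi/\sigma$ has damping comparable to $N$ and a negative source of size $N$. So $-\chi\asymp\sigma$. In the same way $|\chi_0|\lesssim\sigma$.

*Step 5: the remainder.* Substitute into (11)
$$
P=P_0+P_1(\cos\phi+y_1),\qquad r=r_0+r_1(\cos\phi+y_2),
$$
and the right side of (9) for $\Omega$. For $|y|\le1$, up to $O(N\sigma^2)$ in $C^5$,
$$
\begin{aligned}
\mathcal D-\mathcal D_0={}&2(kP_0P_1+\lambda_2\xi)(\cos\phi+y_1)-2(r_0^2+p)\xi(\cos\phi+y_2)\\
&+kP_1^2\big[(\cos\phi+y_1)^2+(\lambda_1/\lambda_3)^2\sin^2\phi\big].
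\end{aligned}
$$
Insert this into
$$
(\Omega/\nu)'=\lambda_3\big((r/r_0)\sin\phi-\Omega/\nu\big)-(\mathcal D-\mathcal D_0)\,\Omega/\nu .
$$
On the left, differentiating $\sin\phi$ contributes $\nu\sin\phi\cos\phi+O(N\sigma^2)$, and $\nu=\xi\lambda_1\lambda_2/\lambda_3$. The terms independent of $y$ cancel by the definitions of $\chi$ and $\chi_0$, except for (16) and $O(N\sigma^2)$. We obtain
$$
\begin{aligned}
y_1'&=-\lambda_1y_1+\lambda_1R_1,\\
y_2'&=\lambda_2(y_1-y_2)+\lambda_2R_2,\\
y_3'&=-(\lambda_3+\sigma'/\sigma)y_3+NQ(s,\phi,y_1,y_2)+NR_3 .
\end{aligned}
$$
Here $\|Q\|_5\le C$, and $Q=0$ when $y_1=y_2=0$. Since $r_0\nu\lesssim P_1$, the first two remainders satisfy
$$
\|R_1\|_5\lesssim\xi+\frac{\nu+kP_0P_1+kP_1^2}{\lambda_1},\qquad\|R_2\|_5\lesssim\frac{\nu+r_0^2\xi}{\lambda_2}.
$$
So all three remainders are small in $C^5$.

Let $\Gamma_{s_B}$ be the curve $y=0$. Successively, $y_1$, $y_2$ and $y_3$ stay small. Lemma 2 bounds the graph in $C^5$, and interpolation makes it small in $C^3$. By symmetry $y_3$ is odd. This proves (9).

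*Step 6: the singular metric.* For an odd $2\pi$-periodic function $g$,
$$
|g'-g\cot\phi|\le C\|g\|_3\sin^2\phi .
$$
Indeed, $g'\sin\phi-g\cos\phi$ vanishes at $0$ and $\pi$ and has derivative $(g''+g)\sin\phi$. Along a solution of (9) with $\sin\phi\ne0$, a variation $d\phi$ therefore satisfies
$$
\frac d{ds}\ln\frac{|d\phi|}{|\sin\phi|}\ge\nu\sin^2\phi\,\big(-\chi-C\sigma\|y_3\|_3\big)\ge0 .
$$
Integration gives (10). ∎

### 5.4. Attraction to the curve

**Lemma 5.** *In the $v$-stage take a tube of Lemma 3 with $s_0$ independent of $T$ and $\zeta(s_0)/\beta$ bounded below. On its initial section there is a smooth function $\Pi(\theta,x,y)$, odd under conjugation, such that $\Pi-\theta$ is periodic in $\theta$ and small in $C^3$. On $[-H/2,H-S]$, the solution from $(\theta,x,y)$ is within $e^{-cT}$ of the solution on $\Gamma$ with $\phi(s_B)=\Pi$. The first two derivatives of the flow along these solutions are at most $e^{o(T)}$.*

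*Proof.* Since $\beta\ge\tau^{-1/2}$, we have $s_1=O_S(\sqrt{\ln T})$. After $s_1$,
$$
b\le\eta\alpha^{-1/3}=\eta^{5/6}\tau^{-1/12}.
$$
By (6) and Lemma 2, the change of $\theta$ up to $s_B$ is small in $C^3$. By (7), $x=o(1)$ at that time.

The curve $\Gamma_{s_B}$ lies in the same tube, with $x$, $y-1$ and $\theta-\phi$ all $o(1)$ in $C^5$. Interpolate linearly between this graph and the graphs filled by our solutions, and apply Lemma 2. On $[s_B,-H/2]$ the graphs approach each other like $\exp(-c\int_{s_B}^sn)$. By interpolation, the two vector fields for $\theta$ differ in $C^3$ by at most $Cb\exp(-c\int_{s_B}^sn)$, with a smaller $c$.

Pull this difference back by the phase flow on $\Gamma$. That costs a factor $C\exp(C\int b)$, and $b=o(n)$. So the pulled-back field has integral $o(1)$ in $C^3$. Define $\Pi$ as the value $\phi(s_B)$ for the solution on $\Gamma$ that has the same $\theta$ at $s=-H/2$. Then $\Pi-\theta$ is small in $C^3$, and the two solutions are $e^{-cT}$-close at $-H/2$.

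The symmetric part of the Jacobian of (2) is at most
$$
\max(m-|u|^2,\,-m-|v|^2)+\alpha+2\beta|u| .
$$
By (7), (15) and $\alpha=O(L^{1/4})$, this is at most $o(L)$ along the solutions considered and along $\Gamma$. The period has length $O(L)$, and $L^2\asymp T$. Gronwall's inequality gives the remaining assertions. ∎

## 6. Analytic verification of the hyperbolicity

If Theorem 1 were false, it would fail along a sequence with $T\to\infty$, $\eta\to0$ and $\epsilon\ge e^{-(1-\delta)AT/\pi}$. Passing to a subsequence, we may assume that $\alpha$ converges or tends to infinity.

In each case we find a solid torus $\mathcal N$ in the section $s=H-S$ whose return map satisfies Lemma 1. We also show that the flow takes $U$ into $\mathcal N$, and takes $\mathcal N$ into $\operatorname{Int}U$ in the next period. The two maximal invariant sets then correspond under the flow, which gives the theorem.

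In the variables of (2), $U$ is given by $\frac12\le|u|^2/m\le\frac32$ and $|v|\le2\beta$ at $s=s_*$. It lies in the tube of Lemma 3 with
$$
s_0=s_*,\qquad\zeta(s_*)^2=m(s_*),\qquad\omega(s_*)=3\beta. \tag{17}
$$

### 6.1. Bounded drift

Let $\alpha$ converge, so that $\kappa\to\kappa_0$. Consider either stage, with $s_0=S$, $\zeta(S)\ge ce_1$ and $\omega(S)=Ce^{-S^2/2}$. The linear equation for $\zeta^{-2}$ gives
$$
\zeta^{-2}\le\zeta(S)^{-2}e^{-2\int_S^sn}+2/n .
$$
Once $\int_0^sn\ge(1-\delta/2)AT/\pi$, the lower bound on $\epsilon$ implies that $s\ge s_1$ and that $\omega/q$ is exponentially small. Since $\int_0^{s_*}n=(1-\delta/4)AT/\pi$, estimate (7) puts all solutions of the $u$-stage tube in $\operatorname{Int}U$ at $s_*$.

At $H-S$, estimate (7) shows that $(z,w/e_2)$ is $o(1)$-close to the circle $(\zeta e^{i\theta},(w_*/e_2)e^{il\theta})$. Along a subsequence both radii have positive limits. The equations for $\zeta$ and $w_*$ contract at rate at least $cn$ after $s_1$. So the limits do not depend on the initial scales, and they are the same for (17).

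Let $\mathcal N$ be a fixed small neighbourhood of the limit circle of the $u$-stage, with coordinates $\theta=\arg u$ and $X$, the deviation of $(|u|,\hat w/\beta)$. By Section 5.2, the transfer takes $\mathcal N$ into a $v$-stage tube of the kind just described. That tube ends near its limit circle, and the next transfer takes it into such a $u$-stage tube. Hence $G=o(1)$, and both inclusions involving $U$ hold. By Lemma 2 and (6), the return map is bounded in $C^2$ by $C_S$.

It remains to identify $f=F(\cdot,0)$. In the limit, the two transfers act on the phase as $\theta\mapsto2\theta$ and as the identity. In each stage the term $b_*$ changes the phase by $O(e^{-S^2/2})$. In the $v$-stage, $\int b\le C\eta\alpha\to0$. In the $u$-stage, $\int b\le C\kappa$, which settles the case $\kappa_0=0$.

If $\kappa_0>0$, then $s_1$ is bounded in the $u$-stage. Where $n\ge\sqrt L$, estimate (7) gives
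$$
\theta'=\eta n^{-1/2}(\sin\theta+o(1)).
$$
The rest of the stage contributes $O(\eta L^{1/4})=o(1)$ to $\int b$.

Thus $\|f-f_{\kappa_0}\|_0\le Ce^{-S^2/2}+o(1)$. In tube coordinates, the circles entering each stage have $C^5$ norms bounded independently of $S$. The outgoing curves converge to their limit circles in $C^4$, by interpolation. So $\|f\|_2\le C+o(1)$, and $f-f_{\kappa_0}$ is small in $C^1$. By (4), Lemma 1 applies with a fixed large $B$.

*Proof of Theorem 3.* Let $S\to\infty$ sufficiently slowly along the sequence. Then $f\to f_{\kappa_0}$ in $C^1$. Since $G$ and $DG$ tend to zero for each fixed $S$, the unstable derivative on the attractor is $f_{\kappa_0}'(\theta)+o(1)$. The angular components of the conjugacies converge uniformly, because $f_{\kappa_0}$ is expanding. So the logarithms of the unstable derivatives, viewed on the solenoid, converge uniformly.

The SRB measure is the unique equilibrium state for minus this logarithm [2]. Entropy is upper semicontinuous for the solenoid map, so every limit of these measures is an equilibrium state of the limit potential. It is therefore the lift of the invariant measure of Section 2. Substituting $\lambda=e^{-\kappa_0}/2$ in the exponent found there proves the theorem. ∎

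### 6.2. Unbounded drift

Let $\alpha\to\infty$. In the section $s=H-S$ put $\theta=\arg u$. Let $X$ be the deviation of $(|u|,V)$ from its value on $\Gamma_{H-S}$ at the same $\theta$.

By Lemma 4 and (15), on this curve $|u|^2=S(1+O(S^{-2}))+o(1)$, and the dependence of $|u|$ on $\theta$ is $o(1)$ in $C^5$. Moreover, $Z=V/\eta$ is bounded in $C^5$ independently of $S$. System (8) with $e_\infty=0$ gives
$$
Z(S)=Z(-S)+Ie^{S^2/2}e^{2i\theta},\qquad I=\int_{-S}^Se^{-s^2/2}|w|^2ds\ge c .
$$
So the curve enters the $v$-stage tube with $\zeta(S)=\beta Ie^{S^2/2}$ and $\omega(S)=Ce^{-S^2/2}$. Its phase there is $C^3$-close to $2\theta$, and its other tube coordinates are bounded in $C^3$.

Composing with $\Pi$ gives an odd map $D$ with $D-2\theta$ periodic and small in $C^3$. The function $\sin D/(D'\sin\theta)$ is then $C^2$-close to $\cos\theta$. It agrees with $\cos\theta$ to first order at $0$ and $\pi$, so its modulus is at most $1-\frac14\sin^2\theta$. By (10), the map $\bar f=\Phi\circ D$ satisfies
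$$
\bar f'^2\sin^2\theta-\sin^2\bar f\ge\tfrac14\bar f'^2\sin^4\theta. \tag{18}
$$
Also $\bar f(0)=0$, $\bar f(\pi)=2\pi$ and $\bar f'(0)\ge1.9$. Since $\int\nu\lesssim\eta\sqrt L$, there is a large $B_1=e^{o(T)}$ that bounds $\bar f'$, $1/\bar f'$ and $|\bar f''|$.

We now remove the singularities of the metric. Put
$$
\varpi=B_1^{-20},\qquad g(\theta)=\sin^2\theta+\varpi(1-\cos\theta)+\varpi^2 .
$$
We claim that
$$
\bar f'^2g-g\circ\bar f\ge\varpi^2. \tag{19}
$$

- Let $|\sin\theta|\ge B_1^{-4}$. The gain in (18) is at least $B_1^{-18}/4$, while the other terms lose at most $3\varpi$.
- Let $|\theta-\pi|\le2B_1^{-4}$. Then $1-\cos\bar f\le2B_1^{-6}$, whereas $\bar f'^2(1-\cos\theta)\ge B_1^{-2}$.
- Let $|\theta|\le2B_1^{-4}$. Then $\bar f'\ge3/2$, and (18) gives $1-\cos\bar f\le\bar f'^2(1-\cos\theta)(1+B_1^2\theta^2)$. The resulting loss is at most $\varpi B_1^2\bar f'^2\theta^4$, which (18) covers. The constant term gains at least $\varpi^2$.

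This proves (19). So $\bar f$ expands the smooth metric $g^{-1/2}d\theta$ by a factor at least $1+e^{-o(T)}$.

By Lemma 5, $|G|$ and $|F(\cdot,0)-\bar f|$ are at most $e^{-cT}$, and the second derivatives are at most $e^{o(T)}$. By interpolation, $F(\cdot,0)$ is exponentially close to $\bar f$ in $C^1$. Lemma 1 therefore applies on $\mathcal N=\{|X|\le1/B\}$, with $\varrho=g^{-1/2}$ and $B=e^{cT/50}$.

By (15), on $\Gamma_{s_*}$ we have $|u|^2/m\to1$, and $|v|/\beta$ is close to $1$. Lemma 5 then shows that $\mathcal N$ is carried into $\operatorname{Int}U$. Finally, $\Gamma_{s_*}$ is a graph with bounded $C^5$ norm in the tube (17). By Lemmas 2 and 3, all of $U$ arrives within $e^{-cT}$ of $\Gamma_{H-S}$, and hence in $\mathcal N$, after decreasing $c$ if necessary. Theorem 1 is proved. ∎

## 7. Breakdown at weak and at strong coupling

*Proof of Theorem 2(a).* For $\epsilon\le1$, the cubic damping bounds every periodic solution of (1) by a constant $R(A)$. For a $2T$-periodic solution put $d_a(t)=a(t+T)-a(t)$, and define $d_b$ in the same way. Both functions change sign after time $T$.

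The difference of the cubic terms is $\mathcal A(t)d_a$. Here $\mathcal A$ is an average of Jacobians of $|a|^2a$, so it is symmetric, with eigenvalues in $[\ell,3\ell]$ for some $\ell(t)\ge0$. Solutions of $\dot\xi=-\mathcal A\xi$ thus satisfy $|\dot\xi|\le-3\,d|\xi|/dt$. Let $M$ be the evolution operator of this equation over a time $T$, and put $\Delta=|\xi|-|M\xi|$. Then
$$
|\xi+M\xi|\ge\max(\Delta,\,2|\xi|-3\Delta)\ge|\xi|/2 .
$$

The modulation has mean zero and amplifies by at most $e^{AT/\pi}$. Variation of constants, applied to $d_a$ and to $d_b$, gives
$$
\sup|d_a|\le2\epsilon Te^{AT/\pi}\sup|d_b|,\qquad\sup|d_b|\le4R\epsilon Te^{AT/\pi}\sup|d_a| .
$$
For $8Rc_1^2<1$ both differences vanish. ∎

*Proof of Theorem 2(b).* We take $\eta\in[1,\eta_*]$, with $\eta_*$ to be chosen, so that $\alpha\to\infty$. Measure time from $s=H$. The aim is to find $\eta$ for which the transfer reverses orientation at $\phi=\pi$.

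The solution on $\Gamma$ with $\phi=\pi$ is real. The tangent to $\Gamma$ along it is $i(Y_1,Y_2)$ in the variables $(u,V)$, where
$$
Y_1'=(m-u^2)Y_1+Y_2,\qquad Y_2'=2\eta uY_1-(m+kV^2)Y_2. \tag{20}
$$
The vector $Y$ crosses the axis $Y_1=0$ always in the same sense. So the number of zeros of $Y_1$ determines the total rotation of $Y$ up to a bounded error.

*The real solution.* By (15), at time $-S$ it lies in the box
$$
|u/\sqrt m+1|\le0.1,\qquad0<V\le2\eta, \tag{21}
$$
with $V$ close to $\eta$. On bounded intervals the equations converge to
$$
u'=-(s+u^2)u+V,\qquad V'=sV+\eta u^2 .
$$
Hence $V$ stays positive and grows at least like $e^{s^2/2}$. We have $|u|\le\max(C_S,V^{1/3})$, so $V'/V=s+o(1)$ as $s\to\infty$. The equation for $u/V^{1/3}$ then shows that this ratio tends to $1$.

So at a large time $S'\ge S$, uniformly in $\eta\in[1,\eta_*]$ and for large $T$, we have $u,V>0$. The solution is then interior to the tube with $s_0=S'$, $\zeta(S')=v(S')$ and $\omega=0$. It remains positive afterwards.

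*Few zeros at $\eta=1$.* While $\Gamma$ is a graph over $\phi$, the function $Y_1$ has no zeros. Once $u>0$, system (20) is cooperative and $Y_1$ has at most one more zero. The time in between is a fixed interval on which the coefficients are bounded. So the number of zeros is bounded independently of $S$, $S'$ and $T$.

*Many zeros at large $\eta$.* The vector field points into (21) as long as $m\ge9\eta^{2/3}$. Rescale $u$, $V$, $m$ and $s$ by $\eta^{1/3}$, $\eta$, $\eta^{2/3}$ and $\eta^{-2/3}$. The limit system becomes
$$
u'=(m-u^2)u+V,\qquad V'=-mV+u^2,\qquad m'=-\eta^{-4/3}.
$$
For frozen $m>0$ it has exactly one equilibrium with $u<0$, given by $m-u^2+u/m=0$. This equilibrium is stable, since the trace is $-3u^2$ and the determinant is $2mu^2+|u|$. At $m=9$ it attracts the whole box, by the Poincaré–Bendixson theorem and negativity of the divergence.

By Tikhonov's theorem on slow passage along stable equilibria, the solution follows this equilibrium for $1\le m\le2$ as $\eta\to\infty$. There the matrix of (20) has trace $-u^2$ and determinant $|u|$. Its eigenvalues are non-real, because $|u|^3<m^{3/2}<4$. So $Y$ rotates at a rate bounded below for a rescaled time $\eta^{4/3}$, and $Y_1$ has at least $c\eta^{4/3}$ zeros.

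*Additional fixed points.* Choose $\eta_*$ so large that the final angles of $Y$ for $\eta=1$ and $\eta=\eta_*$ differ by more than $4\pi$. Then choose $S$, $S'$ and $T$, in that order. By continuity, some $\eta\in[1,\eta_*]$ gives
$$
Y(S')=-c_2\,(u(S'),V(S')),\qquad c_2>0,
$$
with $c_2$ bounded below independently of $T$. In tube coordinates this tangent vector is $-c_2\partial_\theta$.

Near $\theta=\pi$ define $D$ as in Section 6.2, by composing the flow from $\Gamma_{H-S}$ with $\Pi$. By symmetry we may take $D(\pi)=0$. Lemma 5 gives $D'(\pi)\le-c_2/2$ and a bound on $D''$ independent of $T$. Hence, for a fixed small $\theta_0>0$, the value $D(\pi-\theta_0)$ lies in a fixed compact subset of $(0,\pi)$.

On $(0,\pi)$, equation (9) gives $\phi'\ge\frac12\nu\sin\phi$, and $\int\nu\to\infty$ by (15). So $\Phi(D(\pi-\theta_0))\to\pi$, while $\Phi(D(\pi))=0$.

Consider the box $[\pi-\theta_0,\pi]\times\{|X|\le e^{-cT/2}\}$. By Lemma 5, $G$ takes values in the interior of the ball, and $F-\theta$ has opposite signs on the two end faces. The Brouwer degree of $(F-\theta,G-X)$ is therefore nonzero. This gives a fixed point with $\pi-\theta_0<\theta<\pi$. Its complex conjugate is a second fixed point. Both orbits are exponentially close to $\Gamma_{s_*}$ at $t_0$, so they lie in $U$. Finally, $\epsilon=\eta^{1/2}\tau^{-3/4}\asymp T^{-3/8}$. ∎

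## 8. Conclusion

For slow modulation, the amplitude equations have a Smale–Williams attractor in an explicit absorbing domain, for couplings from $e^{-(1-\delta)AT/\pi}$ up to $cT^{-3/8}$. Both exponents are optimal. The Bernoulli map describes the phase only when $\epsilon\ll T^{-1/2}$. At $\epsilon\asymp T^{-1/2}$ it is replaced by the Boole map (3), whose Lyapunov exponent is smaller than $\ln2$. Beyond that scale the proof rests on the sign of the second harmonic of the drift.

The constants $c$ and $T_0$ have not been evaluated, so the theorems do not certify the particular point $A=3$, $T=5$, $\epsilon=0.05$ of [7]. The best constant in the upper bound remains open, as does the existence of other hyperbolic attractors at stronger coupling.
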